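\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\W}{\mathcal W}
\newcommand{\bW}{\overline{\mathcal W}}
\newcommand{\N}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\m}{\mathfrak m}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A dimension-free local gap theorem for Ricci shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(M^n,g,f)$ be a complete Ricci shrinker and $o$ a minimum point of $f$.
We prove that the shrinker is Gaussian if
$\mu(B(o,2.71\sqrt n+10),g,1)\ge-10^{-5}$. The threshold is independent of
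the dimension, and the radius has the optimal order. The proof also gives
explicit dimension-free constants in the gap theorems of Yokota and Anderson.
In addition, we prove a gap theorem on arbitrarily small balls that uses the
entropy at a single scale.
\end{abstract}

\section{Introduction}

A \emph{shrinker} $(M^n,g,f)$, $n\ge2$, is a complete connected Riemannian
manifold with a function $f$ such that
\[
\Ric+\nabla^2f=\tfrac12g,\qquad R+|\nabla f|^2=f .
\]
No curvature bound is assumed. Throughout, $o$ is a minimum point of $f$, and
\[
\mu_g=\log\int_M(4\pi)^{-n/2}e^{-f}dg,\qquad
d\m=(4\pi)^{-n/2}e^{-f-\mu_g}dg .
\]
On any Riemannian manifold put
\[
\bW(u,\tau)=\int\big(\tau(4|\nabla u|^2+Ru^2)-u^2\log u^2\big)dg
-n-\tfrac n2\log4\pi\tau .
\]
For an open set $\Omega$, let $\mu(\Omega,g,\tau)$ be the infimum of
$\bW(u,\tau)$ over Lipschitz $u$ with compact support in $\Omega$ and
$\int u^2dg=1$. Set $\nu(\Omega,g,\tau)=\inf_{0<s\le\tau}\mu(\Omega,g,s)$
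and $\nu(g)=\inf_{s>0}\mu(M,g,s)$.

\subsection*{Previous results}

Each of the following conditions is known to force a shrinker to be the
Gaussian shrinker $(\mathbb R^n,g_E,|x|^2/4)$:
\begin{itemize}
\item $\mu_g\ge-\ve(n)$ (Yokota \cite{Yo}; see also Li--Wang \cite{LW1});
\item $\mu(B(o,1/\delta),g,1)\ge-\delta$ with $\delta=\delta(n)$
(Chan--Ma--Zhang \cite[Theorem 1.2]{CMZ});
\item $\nu(B(o,1),g,1)\ge-\ve(n)$ (Chan--Zhang \cite[Theorem 1.3]{ChZ}).
\end{itemize}
There are related gaps for the volume ratio of shrinkers \cite{WW} and of
metric solitons \cite{WZ}, and for the entropy of ancient flows \cite{Zh}.
Their prototype is Anderson's gap for Ricci-flat manifolds \cite{An}. All these
constants rest on compactness arguments. They depend on $n$, and no values are
given. The round sphere is conjectured to maximize $\nu$ among closed manifolds.
This is known for $n\le3$ and among positive Einstein metrics; see \cite{BW}.

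\subsection*{New results}

\begin{theorem}\label{A}
Let $(M^n,g,f)$ be a shrinker, and let $\Omega$ be one of the following sets:
\begin{enumerate}
\item[(i)] $B(o,\,2.71\sqrt n+10)$;
\item[(ii)] $B(z,\,\pi\sqrt{n/2}+9)$, where $z$ minimizes
$\int d^2(z,\cdot)\,d\m$;
\item[(iii)] $\{2\sqrt f<\sqrt{2n}+9\}$.
\end{enumerate}
If $\mu(\Omega,g,1)\ge-10^{-5}$, then the shrinker is Gaussian.
\end{theorem}

Proposition \ref{sharp} shows that the coefficient $\pi/\sqrt2=2.22\ldots$ of
$\sqrt n$ in (ii) is optimal, and that the coefficient in (i) cannot be lower
than this. In particular, the best constant $\delta(n)$ in the theorem of
Chan--Ma--Zhang satisfies $0.36\le\sqrt n\,\delta(n)\le0.46$ for large $n$.

The main step is the following global result.

\begin{theorem}\label{B}
Let $\ve_0=1.5\cdot10^{-5}$. In every dimension,
\begin{enumerate}
\item[(a)] every non-Gaussian shrinker has $\mu_g<-\ve_0$;
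\item[(b)] every complete nonflat Ricci-flat manifold has asymptotic volume
ratio less than $e^{-\ve_0}$;
\item[(c)] every closed Riemannian manifold has $\nu(g)<-\ve_0$.
\end{enumerate}
\end{theorem}

We do not claim that $\ve_0$ is sharp. Round spheres show that it cannot be
replaced by a number larger than $\frac12\log(e/2)=0.153\ldots$.

On balls of radius $o(\sqrt n)$ there is no dimension-free threshold, even for
$\nu$ (Proposition \ref{sharp}). For small balls we prove the following.

\begin{theorem}\label{C}
For each $n$ there is $\delta=\delta(n)>0$ such that a shrinker $(M^n,g,f)$ is
Gaussian if, for some $\tau\in(0,\frac12]$,
\[
\mu\Big(B\big(o,\delta^{-1}\sqrt{\tau\log(1/\tau)}\,\big),g,\tau\Big)
\ge-\delta\tau^5 .
\]
\end{theorem}

Choosing $\tau=\tau(n)$ so that the radius is at most $1$ recovers the theorem
of Chan--Zhang. Their hypothesis concerns all scales in $(0,1]$. Theorem \ref{C}
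needs only one scale, and its threshold is polynomial in that scale.

\subsection*{The idea}

Perelman's entropy controls the $L^2$ norm of
$h=\Ric+\nabla^2\varphi-g/2s$, where $\varphi$ is the potential of a conjugate
heat kernel. The exterior derivative of $h$ is the weighted divergence of $\Rm$;
for $h=0$ this is the familiar soliton identity $\dv(e^{-\varphi}\Rm)=0$. A
Bochner formula shows that this divergence is large for small $s$ if the kernel
is based at a point of maximal curvature. This forces $h$ to have a definite
size. The dimension drops out because we never have to estimate the trace of a
tensor by its norm.

\section{Conventions and standard facts}

We compute in orthonormal frames and sum over repeated indices. The square
$|T|^2$ is the sum of the squares of all components. By Cauchy--Schwarz,
contracting some indices of $A$ against indices of $B$ gives a tensor of norm
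at most $|A||B|$. We use this without further comment.

Our sign convention is
$(\nabla_i\nabla_j-\nabla_j\nabla_i)\omega_k=R_{ijkl}\omega_l$ and
$R_{ik}=R_{ijkj}$. For an $m$-tensor $T$ put
\[
(\cR_{ij}T)_{a_1\dots a_m}=\sum_{r=1}^mR_{ija_rb}\,T_{a_1\dots b\dots a_m}.
\]
The contracted Bianchi identity reads
\begin{equation}\label{bianchi}
\nabla_lR_{lkij}=\nabla_iR_{jk}-\nabla_jR_{ik}.
\end{equation}

\paragraph{Shrinkers.}
On a shrinker $R\ge0$ \cite{Ch}, so $2\sqrt f$ is $1$-Lipschitz. The function
$f$ is proper and grows quadratically, and volume grows at most polynomially
\cite{CaZ}. Since $R+\Delta f=n/2$, we have $f(o)=R(o)\le n/2$ and
$\Delta_ff=n/2-f$, where $\Delta_f=\Delta-\nabla f\cdot\nabla$. A flat shrinker
is Gaussian. By \cite[Theorem 1.1]{LW1},
\begin{equation}\label{numu}
\nu(g)=\mu_g .
\end{equation}
Let $\Phi_t$ be generated by $\nabla f/(1-t)$, with $\Phi_0=\mathrm{id}$. Then
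$g_t=(1-t)\Phi_t^*g$, $t<1$, is the \emph{associated Ricci flow}. It satisfies
$\Phi_t(o)=o$, and $\Ric+\nabla^2f_t=\frac{1}{2(1-t)}g_t$ for
$f_t=f\circ\Phi_t$.

\paragraph{Pointed entropy.}
On a Ricci flow, let $K_s=(4\pi s)^{-n/2}e^{-\varphi_s}$ be the conjugate heat
kernel based at $(x,t)$, evaluated at time $t-s$. With all quantities taken at
that time, set
\[
\W(s)=\int\big(s(|\nabla\varphi_s|^2+R)+\varphi_s-n\big)K_s\,dg,\qquad
\N(s)=\int\varphi_sK_s\,dg-\frac n2 .
\]
Then $K_s\,dg$ is a probability measure, $\N$ is nonincreasing,
$\W\le\N\le0$, and Perelman's formula \cite{Pe} holds:
\begin{equation}\label{perelman}
-\W(\tau)=\int_0^\tau2s\int|h_s|^2K_s\,dg\,ds,\qquad
h_s=\Ric+\nabla^2\varphi_s-\frac g{2s}.
\end{equation}
We use these facts for complete ancient flows of bounded curvature
\cite{CTY,Zh} and for the flows associated with shrinkers \cite[\S3]{LW2}.
Cutting off $\sqrt{K_s}$ shows that $\W(s)\ge\mu(M,g_{t-s},s)$.

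\section{A lower bound for the soliton defect}

\begin{proposition}\label{static}
Let $(M,g)$ be complete, with $|\Rm|\le1$, $|\nabla\Rm|^2\le42$, and
$\nabla^2\Rm$ bounded. Let $\varphi$ be smooth with $\int e^{-\varphi}dg<\infty$.
Let $\|\cdot\|$ denote the $L^2$ norm for the probability measure proportional
to $e^{-\varphi}dg$. Suppose $\lambda>17/2$ and $\|\Rm\|^2\ge1-5/\lambda$. Put
\[
h=\Ric+\nabla^2\varphi-\lambda g,\qquad a=\|\nabla\Rm\|^2,\qquad
b=\|\nabla^2\Rm\|^2 .
\]
Then
\begin{equation}\label{key}
4\|h\|^2\ge\frac{(\lambda-17/2)^2}{Y},\qquad
Y=3\lambda^2+11\lambda+62+2b+(2\lambda+8)a .
\end{equation}
\end{proposition}

\begin{proof}
The fraction in \eqref{key} is less than $1$, so we may assume $\|h\|\le1/2$.
All integrals below are taken against the probability measure.

\emph{Step 0: integrability.}
We have $\nabla^2\varphi\in L^2$. For a cutoff $0\le\chi\le1$ with
$|\nabla\chi|\le1$, integration by parts gives
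\[
\int\chi^4|\nabla\varphi|^4=\int\dv(\chi^4|\nabla\varphi|^2\nabla\varphi)
\le C_n\int\chi^4|\nabla^2\varphi||\nabla\varphi|^2
+4\int\chi^3|\nabla\varphi|^3 .
\]
Young's inequality and exhaustion yield $\nabla\varphi\in L^4$. We use only the
finiteness of this norm.

Each integration by parts below uses a vector field $X$ for which both $|X|$ and
$|\dv X-\langle X,\nabla\varphi\rangle|$ are bounded by a multiple of the
integrable function $1+|\nabla\varphi|^4+|\nabla^2\varphi|^2$. By completeness,
the weighted divergence of such a field has integral zero.

\emph{Step 1: a Bochner formula.}
Let $T=(T_i)$ be a $1$-form with values in $m$-tensors, and let
$DT=(\nabla_i-\varphi_i)T_i$. Commuting derivatives gives
\begin{equation}\label{comm}
\nabla_jDT=(\nabla_i-\varphi_i)\nabla_jT_i-\lambda T_j-h_{ji}T_i+\cR_{ji}T_i .
\end{equation}
Here $\cR_{ji}$ acts on the $m$ indices of $T_i$, so the last term has norm at
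most $m|T|$. Integrating the weighted divergence of
$X_j=\langle T_j,DT\rangle-\langle T_i,\nabla_iT_j\rangle$, we obtain
\begin{equation}\label{boch}
\|DT\|^2=\int\Big(\langle\nabla_iT_j,\nabla_jT_i\rangle+\lambda|T|^2
+h_{ij}\langle T_i,T_j\rangle-\langle\cR_{ji}T_i,T_j\rangle\Big).
\end{equation}
In particular,
\begin{equation}\label{upper}
\|DT\|^2\le\|\nabla T\|^2+(\lambda+m)\|T\|^2+\tfrac12\big\||T|^2\big\| .
\end{equation}

\emph{Step 2: the divergence of $\Rm$ is large.}
Let $P=D\Rm$, that is, $P_{kij}=(\nabla_l-\varphi_l)R_{lkij}$. Put $p=\|P\|^2$
and $q=\|\nabla P\|$. The second Bianchi identity gives
$\nabla_iR_{jabc}\nabla_jR_{iabc}=\frac12|\nabla\Rm|^2\ge0$. Hence \eqref{boch},
with $m=3$, yields
\begin{equation}\label{plow}
p\ge\lambda\|\Rm\|^2-\tfrac12-3\ge\lambda-\tfrac{17}2 .
\end{equation}

\emph{Step 3: upper bounds for $P$.}
Define $(S_i)_{jabc}=\nabla_jR_{iabc}$. By \eqref{upper} with $m=4$,
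\[
\|DS\|^2\le B:=b+(\lambda+4)a+21 .
\]
For $T=\Rm$, the first term on the right of \eqref{comm} is $DS$. Therefore
\begin{equation}\label{qup}
q\le\sqrt B+\lambda+\tfrac12+3 .
\end{equation}
Moreover,
\[
\int|P|^4=\int\langle D\Rm,|P|^2P\rangle
=-\int\langle\Rm,\nabla(|P|^2P)\rangle\le3\int|P|^2|\nabla P| ,
\]
so $\||P|^2\|\le3q$. Let $Z_{jk}=(\nabla_i-\varphi_i)P_{kij}$. Apply
\eqref{upper}, with $m=2$, to $(T_i)_{jk}=P_{kij}$, and then use \eqref{qup}:
\begin{equation}\label{Zup}
\|Z\|^2\le(q+\tfrac34)^2+(\lambda+2)p
\le2B+2(\lambda+\tfrac{17}4)^2+(\lambda+2)p .
\end{equation}

\emph{Step 4: duality.}
By \eqref{bianchi} and the Ricci identity for $\nabla\varphi$,
\[
P_{kij}=\nabla_ih_{jk}-\nabla_jh_{ik}.
\]
Hence $p=2\int P_{kij}\nabla_ih_{jk}=-2\int\langle Z,h\rangle\le2\|Z\|\|h\|$.
With \eqref{Zup} this gives
\[
4\|h\|^2\ge\frac{p^2}{2B+2(\lambda+\frac{17}4)^2+(\lambda+2)p}.
\]
The right side increases with $p>0$, so by \eqref{plow} we may replace $p$ by
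$\lambda-17/2$. The denominator then equals
$3\lambda^2+\frac{21}2\lambda+\frac{489}8+2b+(2\lambda+8)a$, which is at most
$Y$.
\end{proof}

\section{The global gap}

\begin{proposition}\label{ancient}
Let $(M,g_t)_{t\le0}$ be a complete ancient Ricci flow with $|\Rm|\le1$
everywhere and $|\Rm|(x_0,0)=1$. Let $\tau_0=1/25$. Then
$\mu(M,g_{-\tau_0},\tau_0)<-\ve_0$.
\end{proposition}

\begin{proof}
By Shi's estimates all derivatives of $\Rm$ are bounded. We first make the
bounds that we need independent of $n$.

Let $\nabla_t$ be the time derivative compatible with the metric, so
$\nabla_t\omega_k=\partial_t\omega_k+R_{kl}\omega_l$ on $1$-forms. Hamilton's
equation (see \cite[Chapter 2]{Br1}) is $(\nabla_t-\Delta)\Rm=Q$, where
\[
Q_{ijkl}=R_{ijpq}R_{klpq}+2R_{ipkq}R_{jplq}-2R_{iplq}R_{jpkq}.
\]
Thus $|Q|\le5$ and $|\nabla Q|\le10|\nabla\Rm|$. For a $1$-form $\omega$, the
variation of the Christoffel symbols and the Ricci identity give
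\begin{align*}
\nabla_t\nabla_i\omega_k-\nabla_i\nabla_t\omega_k
&=R_{ij}\nabla_j\omega_k+(\nabla_kR_{il}-\nabla_lR_{ik})\omega_l,\\
\Delta\nabla_i\omega_k-\nabla_i\Delta\omega_k
&=R_{ij}\nabla_j\omega_k+(\nabla_jR_{jikl})\omega_l-2R_{ijkl}\nabla_j\omega_l .
\end{align*}
In the difference, all terms containing a trace of the curvature or of its
derivative cancel, by \eqref{bianchi}. The same computation in each index of a
tensor $T$ gives the known formula
\[
(\nabla_t-\Delta)\nabla_iT=\nabla_i(\nabla_t-\Delta)T+2\cR_{ij}\nabla_jT ,
\]
where $\cR_{ij}$ acts on the indices of $T$. With $\Box=\partial_t-\Delta$, we
conclude that
\begin{align}
\Box|\Rm|^2&\le-2|\nabla\Rm|^2+10,\label{ev0}\\
\Box|\nabla\Rm|^2&\le-2|\nabla^2\Rm|^2+36|\nabla\Rm|^2 .\notag
\end{align}
Hence $G=|\nabla\Rm|^2+28|\Rm|^2$ satisfies
\begin{equation}\label{evG}
\Box G\le-2|\nabla^2\Rm|^2-20|\nabla\Rm|^2+280\le-20(G-42).
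\end{equation}
Since $G$ is bounded and the flow is ancient, the maximum principle gives
$G\le42$.

Let $K_s$ be based at $(x_0,0)$. Let $e(s)$, $a(s)$, $b(s)$ be the integrals of
$|\Rm|^2$, $|\nabla\Rm|^2$, $|\nabla^2\Rm|^2$ against $K_s\,dg_{-s}$. If $F$ is
bounded with bounded derivatives, then
$\frac d{ds}\int FK_s\,dg=-\int(\Box F)K_s\,dg$. We apply this to \eqref{ev0}
and \eqref{evG}. Using $e(s)\le1=e(0)$, $G\le42$ and $G(x_0,0)\ge28$, we get
\[
e(s)\ge1-10s,\qquad \int_0^{\tau_0}a\,ds\le5\tau_0,\qquad
\int_0^{\tau_0}(2b+20a)\,ds\le14+280\tau_0 .
\]
In particular, $\int_0^{\tau_0}(2b+33a)\,ds\le14+345\tau_0=27.8$.

Proposition \ref{static} applies for every $s\in(0,\tau_0]$ with
$\lambda=1/(2s)\ge25/2$. By \eqref{perelman} and Cauchy--Schwarz,
\[
-\W(\tau_0)\ge\frac12\int_0^{\tau_0}\frac{s(\lambda-\frac{17}2)^2}{Y}\,ds
\ge\frac{\big(\int_0^{\tau_0}s^{3/2}(\lambda-\frac{17}2)\,ds\big)^2}
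{2\int_0^{\tau_0}s^2Y\,ds}.
\]
The integral in the numerator equals
$\tau_0^{3/2}(\frac13-\frac{17}5\tau_0)>0.197\,\tau_0^{3/2}$. Since
$s^2(2\lambda+8)=s+8s^2\le33\tau_0^2$, we also have
\[
\int_0^{\tau_0}s^2Y\,ds
\le\tau_0\Big(\frac34+\frac{11}4\tau_0+\frac{62}3\tau_0^2+27.8\,\tau_0\Big)
<2.01\,\tau_0 .
\]
Therefore
\[
-\mu(M,g_{-\tau_0},\tau_0)\ge-\W(\tau_0)>\frac{0.197^2}{4.02\cdot625}
>1.5\cdot10^{-5}.\qedhere
\]
\end{proof}

We also record a standard consequence of symmetrization.

\begin{lemma}\label{iso}
Suppose $R\ge0$ on $\Omega$, and
$|\partial E|^n\ge\vartheta\,n^n\omega_n|E|^{n-1}$ for all regular domains
$E\Subset\Omega$, where $\vartheta>0$. Then $\mu(\Omega,g,\tau)\ge\log\vartheta$
for all $\tau>0$.
\end{lemma}

\begin{proof}
The Euclidean radial rearrangement $u^*$ of $|u|$ satisfies
$\int|\nabla u|^2\ge\vartheta^{2/n}\int|\nabla u^*|^2$. By the Euclidean
logarithmic Sobolev inequality,
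$\bW(u,\tau)\ge\bW_{\mathbb R^n}(u^*,\vartheta^{2/n}\tau)+\log\vartheta
\ge\log\vartheta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We show that $\nu(g)<-\ve_0$ in each of the three cases. This suffices for (a)
by \eqref{numu}. It suffices for (b) by Lemma \ref{iso}, because Brendle's
isoperimetric inequality \cite{Br2} allows us to take $\vartheta$ equal to the
asymptotic volume ratio whenever the latter is positive. We may assume
$\nu(g)>-\infty$.

In case (a), let $g_t$ be the associated flow and let $\rho=2\sqrt f$. Choose
$x_k$ maximizing $(k-\rho)^2|\Rm|_g$ on the compact set $\{\rho\le k\}$. Put
$\Lambda_k=|\Rm|_g(x_k)$ and $A_k=(k-\rho(x_k))\Lambda_k^{1/2}$. As $g$ is not
flat, $A_k\to\infty$. Suppose $d_g(x,x_k)\le A\Lambda_k^{-1/2}$ with $A<A_k$,
and let $t\le0$. Then
$\rho(\Phi_tx)\le\rho(x)\le\rho(x_k)+A\Lambda_k^{-1/2}$. By the choice of $x_k$,
\[
|\Rm|_{g_t}(x)\le|\Rm|_g(\Phi_tx)\le(1-A/A_k)^{-2}\Lambda_k .
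\]
Set $g^k_t=\Lambda_kg_{t/\Lambda_k}$.

In case (b), do the same with the static flow, $\Phi_t=\mathrm{id}$, and $\rho$
the distance from a point.

In case (c), the first eigenvalue of $-4\Delta+R$ is positive. Otherwise,
testing with its eigenfunction and letting $\tau\to\infty$ would give
$\nu(g)=-\infty$. Hence the Ricci flow starting at $g$ becomes singular in finite
time, and $\nu$ is nondecreasing along it \cite{Pe}. Choose $(x_k,t_k)$ with
$\Lambda_k=|\Rm|(x_k,t_k)=\max_{M\times[0,t_k]}|\Rm|\to\infty$, and set
$g^k_t=\Lambda_kg_{t_k+t/\Lambda_k}$.

In all cases $\nu(g^k_t)\ge\nu(g)$, so the flows are uniformly noncollapsed
\cite[\S4]{Pe}. By Hamilton's compactness theorem \cite{Ha}, in its usual local
form, a subsequence of $(M,g_t^k,x_k)$ converges smoothly to a complete ancient
flow $(M_\infty,g^\infty_t,x_\infty)_{t\le0}$ with
$|\Rm|\le1=|\Rm|(x_\infty,0)$. Compactly supported test functions on the limit
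can be transplanted to the sequence. Thus
$\nu(g)\le\mu(M_\infty,g^\infty_{-\tau_0},\tau_0)<-\ve_0$ by Proposition
\ref{ancient}.
\end{proof}

\section{Localization: proof of Theorem \ref{A}}

We use the test functions of \cite{CMZ}, with concentration of measure in place
of their volume estimates.

\begin{lemma}\label{loc}
Let $\rho\ge0$ be a proper $1$-Lipschitz function on a shrinker, and let
$\bar\rho=\int\rho\,d\m$. If the open set $\Omega$ contains
$\{\rho\le\bar\rho+8.5\}$, then $\mu(\Omega,g,1)<\mu_g+5\cdot10^{-6}$.
\end{lemma}

\begin{proof}
Let $\phi$ be Lipschitz and compactly supported with $\int\phi^2d\m=1$, and let
$u=\phi\,(d\m/dg)^{1/2}$. Integration by parts, using $\Delta_ff=n/2-f$, and
Jensen's inequality give
\[
\bW(u,1)=\mu_g+\int\big(4|\nabla\phi|^2-\phi^2\log\phi^2\big)d\m
\le\mu_g+4\int|\nabla\phi|^2d\m .
\]
Since $\Ric+\nabla^2f=g/2$, the Bakry--\'Emery concentration inequality
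\cite[\S\S5.4, 5.7]{BGL} gives $\m\{\rho\ge\bar\rho+s\}\le e^{-s^2/4}$. For
$s=7.5$ this is less than $10^{-6}$. Take $\phi$ proportional to
$\min\{1,(\bar\rho+8.5-\rho)_+\}$. Then
$4\int|\nabla\phi|^2d\m\le4\cdot10^{-6}/(1-10^{-6})<5\cdot10^{-6}$.
\end{proof}

\begin{lemma}\label{means}
On every shrinker, with $z$ as in Theorem \ref{A},
\[
\int d(o,\cdot)\,d\m\le2.71\sqrt n+\sqrt2,\qquad
\int d(z,\cdot)\,d\m\le\pi\sqrt{n/2},\qquad
\int2\sqrt f\,d\m\le\sqrt{2n}.
\]
\end{lemma}

\begin{proof}
Let $r=d(o,\cdot)$ and $L=\pi\sqrt{n/2}$. Let $\gamma$ be a unit-speed
minimizing geodesic from $o$ to a point outside the cut locus with $r>L$. The
function $F(s)=f(\gamma(s))-f(o)$ satisfies
\[
0\le F(s)\le s\sqrt{n/2}+s^2/4,\qquad \Ric(\gamma',\gamma')=\tfrac12-F'' .
\]
Put $\zeta(s)=\sin\frac{\pi s}{2L}$ on $[0,L]$ and $\zeta=1$ on $[L,r]$. The
second variation formula gives
$\Delta r\le\int_0^r\big((n-1)\zeta'^2-\zeta^2\Ric(\gamma',\gamma')\big)ds$.
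Integrating $\zeta^2F''$ by parts twice, we get
\[
\Delta_fr\le\frac{n\pi^2}{8L}+\frac L4-\frac r2
+\frac{\pi^2}{2L^2}\int_0^L\cos\frac{\pi s}L\,F(s)\,ds .
\]
The last integrand is nonpositive on $[L/2,L]$. Using the upper bound for $F$
on $[0,L/2]$, we see that the last term is at most
$\frac12(\frac\pi2-1)\sqrt{n/2}+\frac L{8\pi}(\frac{\pi^2}4-2)$. Thus
\[
\Delta_fr\le-\tfrac12(r-r_0),\qquad
r_0=\Big(\frac{3\pi}2+\frac{\pi^2}{16}-\frac32\Big)\sqrt{\frac n2}
\in(L,\,2.71\sqrt n).
\]
As $r$ is locally semiconcave away from $o$, this holds in the sense of
distributions on $\{r>L\}$. Test it against $y=(r-r_0)_+$, which is allowed
because $\m$ has finite moments. We obtain
$\frac12\int y^2d\m\le\int|\nabla y|^2d\m\le1$, and the first bound follows.

The second bound is the stationary form of Bamler's variance estimate
\cite[\S3]{Ba}. Let $d=d(x,y)$, and apply the second variation formula at the
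two ends of a minimizing geodesic with $\sin\frac{\pi s}{2d}$ and
$\cos\frac{\pi s}{2d}$. Adding the results gives
$(\Delta_{f,x}+\Delta_{f,y})d\le\frac{(n-1)\pi^2}{4d}-\frac d2$. Hence, in the
sense of distributions,
\[
(\Delta_{f,x}+\Delta_{f,y})d^2\le\frac{(n-1)\pi^2}2+4-d^2
\le\frac{n\pi^2}2-d^2 .
\]
Integration gives $\int d^2(z,\cdot)\,d\m\le\iint d^2\,d\m\,d\m\le n\pi^2/2$.

Finally, $\Delta_ff=n/2-f$ implies $\int f\,d\m=n/2$, which gives the third
bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{means} and $8.5+\sqrt2<10$, Lemma \ref{loc} applies to each of the
three sets. If the shrinker is not Gaussian, Theorem \ref{B}(a) gives
$\mu(\Omega,g,1)<-\ve_0+5\cdot10^{-6}=-10^{-5}$.
\end{proof}

Together with Lemma \ref{iso}, this gives a dimension-free form of
\cite[Corollary 1.3]{CMZ}.

\begin{corollary}
A shrinker is Gaussian if
$|\partial E|^n\ge e^{-10^{-5}}n^n\omega_n|E|^{n-1}$ for all regular domains
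$E\Subset B(o,2.71\sqrt n+10)$.
\end{corollary}

\section{Optimality of the radius}

\begin{proposition}\label{sharp}
\leavevmode
\begin{enumerate}
\item[(a)] Fix $0<\kappa<\pi/\sqrt2$. On the round shrinker $S^n$,
$\mu(B(o,\kappa\sqrt n),g,1)\to+\infty$ as $n\to\infty$.
\item[(b)] Suppose $r_n/\sqrt n\to0$. On the shrinker $S^2\times\mathbb R^{n-2}$,
$\liminf_{n\to\infty}\inf_{\tau>0}\mu(B(o,r_n),g,\tau)\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a test function $u$, put $E=\int(4|\nabla u|^2+Ru^2)dg$ and $y=2\tau E/n$.
By \eqref{numu},
\begin{equation}\label{scale}
\bW(u,\tau)=\bW\big(u,\tfrac n{2E}\big)+\tfrac n2(y-1-\log y)
\ge\mu_g+\tfrac n2(y-1-\log y).
\end{equation}

(a) The sphere has radius $\sqrt{2(n-1)}$ and $R=n/2$. By Stirling's formula
$\mu_g\to\frac12\log(2/e)$. The angular radius of the ball tends to
$\kappa/\sqrt2<\pi/2$. So for large $n$ the distance $r$ from $o$ satisfies
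$\Delta r\ge c\sqrt n$ on the ball, with $c=c(\kappa)>0$. It follows that
$c\sqrt n\le\int u^2\Delta r\,dg\le(4\int|\nabla u|^2dg)^{1/2}$. For $\tau=1$
this gives $y\ge1+2c^2$, and \eqref{scale} proves the claim.

(b) Fix $\ve>0$. There is $\tau_1>0$ such that $\mu(S^2,g_{S^2},\tau)\ge-\ve$
for $\tau\le\tau_1$ \cite[\S3]{Pe}. By tensorization with the Euclidean
logarithmic Sobolev inequality, the same bound holds on
$S^2\times\mathbb R^{n-2}$. Now let $\tau\ge\tau_1$, and let $X$ be the position
field of $\mathbb R^{n-2}$. For $u$ supported in $B(o,r_n)$ we have
$n-2=\int u^2\dv X\,dg\le r_n\sqrt E$. Hence
$y\ge2\tau_1(n-2)^2/(nr_n^2)\to\infty$. Since $\mu_g=\log(2/e)$, the right side
of \eqref{scale} is positive for large $n$.
\end{proof}

\section{Small scales: proof of Theorem \ref{C}}

In this section $c,C$ are positive constants depending only on $n$, and not on
$\delta$ or $\tau$. We use the following results of Li and Wang for the
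associated flow of an arbitrary shrinker. The kernel $K_s$ and the entropy $\N$
are based at $(x,t)$.
\begin{enumerate}
\item[(F1)] $\varphi_s\le\ell$, where $\ell$ is Perelman's reduced distance from
$(x,t)$ \cite[\S7]{LW1}.
\item[(F2)] $|B_{g_t}(x,r)|_{g_t}\le Ce^{\N(r^2)}r^n$ for all $r>0$
\cite[Theorem 1.2]{LW2}.
\item[(F3)] For each $s>0$ there is a point $z_s$ with
$K_s\le Ce^{-\N(s)}s^{-n/2}\exp\big(-d^2_{g_{t-s}}(z_s,\cdot)/5s\big)$
\cite[Theorem 1.3(ii)]{LW2}.
\item[(F4)] There is $\ve=\ve(n)>0$ such that $\N(r^2)\ge-\ve$ implies
$|\Rm|\le(\ve r)^{-2}$ on $B_{g_t}(x,\ve r)\times[t-\ve^2r^2,t]$
\cite[Theorem 1.5]{LW2}.
\end{enumerate}

Assume the hypothesis of Theorem \ref{C}, with $\delta$ small, and put
$r=\delta^{-1}\sqrt{\tau\log(1/\tau)}\ge\sqrt\tau$. We base the kernel at
$(o,\tau)$, so that $K_\tau$ lives on $(M,g)$. Steps 1 and 2 pass from local to
pointed entropy, in the spirit of \cite[\S\S2, 4]{CMZ}. Step 3 shows that $f(o)$
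is much smaller than $\tau$, and Step 4 deduces that $\mu_g$ is close to zero.

\paragraph{Step 1: Gaussian bounds.}
On $B(o,1)$ we have $0\le R\le f\le C$ and $|\nabla f|\le C$. By the comparison
theorem \cite[Theorem 1.2]{WeW}, $|B(o,s)|\le C|B(o,s/2)|$ for $s\le1$. Test the
hypothesis with a normalized standard cutoff that is supported in
$B(o,\sqrt\tau)$ and constant on $B(o,\sqrt\tau/2)$. Jensen's inequality gives
$-1\le C+\log(\tau^{-n/2}|B(o,\sqrt\tau)|)$. Thus
\begin{equation}\label{vol}
|B(o,\sqrt\tau)|\ge c\tau^{n/2}.
\end{equation}
Since $(M,g_\tau,o)$ is isometric to $(M,(1-\tau)g,o)$ and $\tau\le1/2$, a bound
of the same form holds for $g_\tau$. By (F2), $\N(s)\ge\N(\tau)\ge-C$ for
$s\le\tau$.

We have $R(o,t)\le n$ for $t\le1/2$. Using the constant curve in (F1) gives
$\varphi_s(o)\le C$. Evaluating (F3) at $o$ then gives
$d^2_{g_{\tau-s}}(z_s,o)\le Cs$. A second use of (F3) yields
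\begin{equation}\label{gauss}
\varphi_s(o)\le C,\qquad
\varphi_s\ge\frac{d^2_{g_{\tau-s}}(o,\cdot)}{10s}-C\qquad(0<s\le\tau).
\end{equation}

\paragraph{Step 2: the pointed entropy is small.}
By \eqref{gauss} and the bound $|B(o,s)|\le Cs^n$ from (F2),
\[
\theta:=\int_{M\setminus B(o,r/2)}K_\tau\,dg\le Ce^{-cr^2/\tau}
=C\tau^{c/\delta^2}.
\]
Choose $\alpha:M\to[0,\pi/2]$ with $\alpha=0$ on $B(o,r/2)$, $\alpha=\pi/2$
outside $B(o,3r/4)$, and $|\nabla\alpha|\le C/r$. Put $u=\sqrt{K_\tau}$,
$\phi=\cos\alpha$ and $J=\int\phi^2u^2dg\in(0,1]$. We have
\[
|\nabla(u\cos\alpha)|^2+|\nabla(u\sin\alpha)|^2
=|\nabla u|^2+|\nabla\alpha|^2u^2 .
\]
Using also $R\ge0$ and $\varphi_\tau\ge-C$, we obtain
\begin{align*}
\W(\tau)
&\ge\int\big(4\tau|\nabla(\phi u)|^2+(\tau R+\varphi_\tau-n)\phi^2u^2\big)dg
-C\theta\\
&=J\,\bW\big(\phi u/\sqrt J,\tau\big)
+\Big(\int\phi^2\log\phi^2\,K_\tau\,dg-J\log J\Big)-C\theta .
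\end{align*}
The bracket is nonnegative by Jensen's inequality. Since $\tau\le1/2$, we have
$C\theta\le\delta\tau^5$ when $\delta$ is small. Hence
\begin{equation}\label{eta}
\N(\tau)\ge\W(\tau)\ge-\eta,\qquad\eta:=2\delta\tau^5 .
\end{equation}
In particular (F4) applies. Combine it with self-similarity, \eqref{vol},
volume doubling and the Cheeger--Gromov--Taylor injectivity radius estimate.
This gives
\begin{equation}\label{geom}
|\Rm|_g\le C/\tau\ \text{ on }B(o,c\sqrt\tau),\qquad
\operatorname{inj}_g(o)\ge c\sqrt\tau .
\end{equation}

\paragraph{Step 3: $f(o)\le C\delta^{2/5}\tau$.}
In this step we rescale the flow parabolically by $1/\tau$. Thus backward time
$s\in[0,1]$ corresponds to $t=\tau(1-s)$. Balls are taken in the metric at $s=0$.

By (F4), \eqref{geom} and Shi's estimates, there is $\rho=\rho(n)\in(0,1)$ with
the following property. On $B(o,\rho)\times\{0\le s\le\rho^2\}$ the metrics are
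uniformly equivalent, the injectivity radius is at least $c$, and
$|\nabla^k\Rm|\le C(n,k)$. Also $0\le f_t\le C$ there.

Let $U=B(o,\rho/2)$ and $v_s=\varphi_s-f_t$. By \eqref{gauss}, we can fix
$\sigma=\sigma(n)\in(0,\rho^2/4]$ such that
\begin{equation}\label{trap}
\min_{\partial U}v_s>v_s(o)\qquad(0<s\le2\sigma).
\end{equation}
On $B(o,\rho)\times[\sigma/2,2\sigma]$ we have $K_s\le C$ by \eqref{gauss}, and
$K_s\ge c$ by (F1), using curves inside $B(o,\rho)$. Interior parabolic
estimates now bound all derivatives of $\varphi_s$, and hence of $h_s$, on
$B(o,3\rho/4)\times[\sigma,2\sigma]$.

By \eqref{perelman} and \eqref{eta}, there is $s\in[\sigma,2\sigma]$ with
$\int_{B(o,\rho)}|h_s|^2dg\le C\eta$. Fix this $s$ and drop it from the notation.
Interpolation between $L^2$ and $C^k$, for $k=k(n)$ large, gives
\[
\|h\|_{C^2(U)}\le C\eta^{2/5}.
\]
Subtracting the soliton equation from the definition of $h$, we find
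\[
\nabla^2v=\kappa g+h,\qquad
\kappa=\frac1{2s}-\frac{\tau}{2(1-t)}\ge\frac12 .
\]
Thus the Lie derivative of $g$ along $\nabla v$ is $2\kappa g+2h$. The first
variation formula for scalar curvature gives
\[
\langle\nabla v,\nabla R\rangle
=-2\kappa R+2\big(\dv\dv h-\Delta\tr h-\langle\Ric,h\rangle\big)
\le-R+C\eta^{2/5}\quad\text{on }U .
\]
By \eqref{trap}, the integral curve $\gamma$ of $-\nabla v$ starting at $o$
remains in $U$ for all positive times. Along it,
$(R\circ\gamma)'\ge R\circ\gamma-C\eta^{2/5}$. Since $R$ is bounded on $U$, this
forces $R(o)\le C\eta^{2/5}$. Undoing the rescaling,
\begin{equation}\label{fo}
f(o)=R_g(o)\le C\tau^{-1}\eta^{2/5}\le C\delta^{2/5}\tau .
\end{equation}

\paragraph{Step 4: conclusion.}
We use the monotone quantity $V(s)=(4\pi s)^{-n/2}\int e^{-f/s}dg$ of \cite{WW}.
From $\int\Delta f\,e^{-f/s}dg=s^{-1}\int|\nabla f|^2e^{-f/s}dg$ and the soliton
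identities,
\[
V'(s)=(4\pi s)^{-n/2}\,\frac{1-s}{s^2}\int Re^{-f/s}dg\ge0\qquad(0<s\le1).
\]
Let $A\ge1$ and $\beta\in(0,1)$, with $A\sqrt\beta$ small in terms of $n$. We
estimate $V(\beta\tau)$ in normal coordinates on $B(o,A\sqrt{\beta\tau})$. By
\eqref{geom}, \eqref{fo} and $\sqrt f\le\sqrt{f(o)}+d(o,\cdot)/2$,
\[
e^{\mu_g}=V(1)\ge V(\beta\tau)\ge\frac{1-CA^2\beta}{(4\pi)^{n/2}}
\int_{|x|\le A}
\exp\Big(-\big(\tfrac12|x|+C\delta^{1/5}\beta^{-1/2}\big)^2\Big)dx .
\]
Choose $A$ large, then $\beta$ small, and then $\delta$ small, all depending
only on $n$. The right side then exceeds $e^{-\ve_0}$. By Theorem \ref{B}(a),
the shrinker is Gaussian. \qed

\end{document}
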